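# Sharp Sampling Bounds and Optimal Memory Kernels for the Generalized Langevin Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Memory kernels for sampling with the generalized Langevin equation (GLE) are fitted on harmonic oscillators and then applied to anharmonic systems. We justify this practice and determine how much it can gain. For a high-pass kernel and a convex potential in any dimension, we bound the variance of every configurational time average by the harmonic correlation time, evaluated at the square root of the overdamped generator. This gives the exact worst-case autocorrelation time, and it extends to semiconvex potentials. We then prove that the harmonic efficiency $\kappa$ of any memory kernel obeys the sharp sum rule $\int_0^\infty\kappa(\omega)\,d\omega/\omega\le2\pi$. Together these results solve the kernel design problem asymptotically. Over log-concave targets whose slowest frequency lies in a range of ratio $R$, the smallest achievable loss relative to the ballistic time scale is $(1+o(1))\pi^{-1}\log R$. For underdamped Langevin dynamics it is $R^{1/2}+R^{-1/2}$. Observable by observable, one explicit kernel is within a factor $O(\log^2R)$ of every thermostat with the same masses. We also obtain a finite-time error bound for the gle-BAOAB integrator.

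**Key words.** generalized Langevin dynamics, colored noise, asymptotic variance, log-concave sampling, sum rule

**AMS subject classifications.** 65C05, 65C30, 60J60, 82M37

## 1. Introduction

We consider the generalized Langevin equation with unit masses and temperature,

$$\dot q=p,\qquad \dot p=-\nabla U(q)-\int_0^tK(t-s)\,p(s)\,ds+\eta(t).\tag{GLE}$$

Here $q,p\in\mathbb R^n$, the scalar kernel $K$ acts identically on all coordinates, and the Gaussian force $\eta$ is tied to $K$ by the fluctuation-dissipation relation. Time averages along (GLE) estimate expectations under $\mu(dq)\propto\exp(-U(q))\,dq$. The choice $K=\gamma\delta$ gives underdamped Langevin dynamics with friction $\gamma$.

### 1.1. Memory as a sampling device

Let $\tau(\omega)$ be the integrated autocorrelation time of the potential energy when $U(q)=\omega^2q^2/2$, and define the *efficiency* $\kappa(\omega)=1/(\omega\tau(\omega))$. For Langevin dynamics,

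$$\tau(\omega)=\frac1{2\gamma}+\frac{\gamma}{2\omega^2},\tag{1.1}$$

so a given friction is efficient only near $\omega=\gamma$. Ceriotti, Bussi and Parrinello [8, 9] proposed to fit $K$ so as to maximize the minimum of $\kappa$ over a wide range $[\omega_-,\omega_+]$. Leimkuhler and Sachs [17] combined such kernels with their gle-BAOAB integrator. On a Bayesian mixture model they obtained better mixing than with tuned Langevin dynamics.

This work leaves two questions. First, the fit involves only Gaussian targets, and the evidence in [9, 17] for other targets is experimental. Does $\tau$ control anharmonic systems? Second, it was observed in [9] that the fitted efficiency falls slowly as the range widens, however many auxiliary variables are used. What is the best that a kernel can do?

### 1.2. Quantitative convergence theory

For Langevin dynamics in a convex potential with Poincaré constant $1/\lambda$, Cao, Lu and Wang [7] obtained the relaxation rate $c\sqrt\lambda$ at friction $\gamma\asymp\sqrt\lambda$; see also [13]. This *ballistic* order is optimal among second-order lifts [12]. Resolvent and variance bounds for the same dynamics appear in [3, 23], and [10] optimizes the friction for a prescribed observable.

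For the GLE, exponential convergence and scaling limits are established in [17, 20, 21]. Brigati, Lörler and Wang [6] show that the GLE cannot exceed the ballistic rate, and they compute a Gaussian example. These results do not show that one kernel can serve many time scales of a general log-concave target.

### 1.3. Scope and main results

We answer both questions of section 1.1.

1. The function $\tau$ bounds the error of every configurational time average, for every potential whose Hessian is bounded below (Theorem 2.1). For high-pass kernels the resulting worst-case bound is exact (Theorem 2.2).
2. Every kernel satisfies $\int_0^\infty\kappa(\omega)\,d\omega/\omega\le2\pi$ (Theorem 3.1).
3. Explicit kernels attain this limit asymptotically (Theorem 4.1). This determines the minimax sampling time over log-concave targets, including its leading constant (Corollary 4.3).
4. One of these kernels competes, up to logarithmic factors, with thermostats tuned to both the potential and the observable (Theorem 4.4).

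These statements measure cost in physical time at fixed masses. Section 5 transfers the upper bound to gle-BAOAB under a polynomial stepsize restriction, which we do not claim to be optimal.

The proof of Theorem 2.1 uses forward-backward martingales [19, 22] and trial functions of low degree in the momenta, as in [11, 15]. Bochner's formula enters as in [3, 7]. The new ingredient is a trial function built from the harmonic Lyapunov equation by functional calculus.

### 1.4. Quasi-Markovian formulation

Let $e\in\mathbb R^N$ be a unit vector, let $\Gamma\in\mathbb R^{N\times N}$, and put $S=(\Gamma+\Gamma^T)/2$. For $z=(z_1,\dots,z_N)\in(\mathbb R^n)^N$ we consider

$$\dot q=p:=\sum_je_jz_j,\qquad \dot z_j=-e_j\nabla U(q)-\sum_k\Gamma_{jk}z_k+\sum_k(\sqrt{2S})_{jk}\dot W_k,\tag{QGLE}$$

with independent Brownian motions $W_k$ in $\mathbb R^n$. Rotating $e$ to the first basis vector gives the embedding of (GLE) used in [9, 17]. The Laplace transform $\hat K$ of the kernel is determined by

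$$Y(s):=e^T(s+\Gamma)^{-1}e=\frac1{s+\hat K(s)}.$$

**Assumption 1.**

(i) The matrix $S$ is positive definite.

(ii) $U$ is smooth, $U(q)\to\infty$ as $|q|\to\infty$, and $\exp(-U)$ is integrable.

(iii) $\nabla^2U\ge-\rho I$ for some $\rho\ge0$.

Condition (i) is also imposed in the fitting procedure of [9]. Assumption 1 is in force everywhere except in section 3. Solutions do not explode, because the generator maps $U+|z|^2/2$ to a function bounded above. The measure $\hat\mu=\mu\otimes\mathcal N(0,I_{Nn})$ is invariant [9, 17], and $x(t)=(q(t),z(t))$ denotes the stationary solution.

We measure the asymmetry of $\Gamma$ by

$$\alpha=\|S^{-1/2}\Gamma S^{-1/2}\|\ge1.$$

Symmetric matrices have $\alpha=1$. They represent exactly the high-pass kernels $K(t)=\gamma\delta(t)-\sum_jc_j\exp(-t/t_j)$ with $c_j\ge0$, $t_j>0$ and $\sum_jc_jt_j<\gamma$.

Brackets and norms of functions refer to $L^2(\mu)$ or $L^2(\hat\mu)$, and norms of random variables are $L^2$ norms. The operator

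$$A=-\Delta+\nabla U\cdot\nabla$$

is nonnegative and essentially self-adjoint on $C_c^\infty(\mathbb R^n)$, and its kernel consists of the constants [2, Chapter 3]. An *observable* is a function $\varphi\in L^2(\mu)$ with mean zero. We set

$$\bar\varphi_T=\frac1T\int_0^T\varphi(q(t))\,dt,\qquad \sigma_\varphi^2=\limsup_{T\to\infty}T\,\mathbb E\bar\varphi_T^2,\qquad \tau_\varphi=\frac{\sigma_\varphi^2}{2\|\varphi\|^2}.$$

Thus $\tau_\varphi$ is the integrated autocorrelation time of $\varphi$.

### 1.5. The harmonic oscillator

For $n=1$ and $U=\omega^2q^2/2$, the normalized position autocorrelation $C=C_\omega$ solves

$$\dot C=-\omega\,e\cdot\zeta,\qquad \dot\zeta=\omega Ce-\Gamma\zeta,\qquad C(0)=1,\quad\zeta(0)=0.$$

This system is exponentially stable. Indeed $\frac{d}{dt}(C^2+|\zeta|^2)=-2\zeta^TS\zeta$, and no eigenvector has $\zeta=0$. The Laplace transform and Wick's formula give

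$$\hat C_\omega(s)=\frac1{s+\omega^2Y(s)},\qquad \tau(\omega)=\int_0^\infty C_\omega(t)^2\,dt.\tag{1.2}$$

We also put $v=\int_0^\infty C\zeta\,dt$ and $X=\int_0^\infty\zeta\zeta^Tdt$. The quantities $\tau,v,X$ are continuous in $\omega>0$. We write $e\odot a=(ea^T+ae^T)/2$.

**Lemma 1.1.** *For every $\omega>0$,*

$$2\omega\,e\cdot v=1,\qquad \Gamma X+X\Gamma^T=2\omega\,e\odot v,\qquad \Gamma v+\omega Xe=\omega\tau e,\tag{1.3}$$

$$v^TSv+\operatorname{tr}(XSX)=\tau/2,\qquad |v|\le\alpha\tau/2.\tag{1.4}$$

*Proof.* Integrating the derivatives of $C^2$, $\zeta\zeta^T$ and $C\zeta$ gives (1.3). Multiplying the second identity by $X$ and taking the trace gives $\operatorname{tr}(XSX)=\omega v^TXe$. The scalar product of the third identity with $v$ now gives the equality in (1.4). Finally, the second identity tested on $v$ yields

$$|v|^2=2v^T\Gamma Xv\le2\alpha\,|S^{1/2}v|\,\|S^{1/2}X\|_F\,|v|\le\tfrac12\alpha\tau|v|.\qquad\square$$

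A symmetric $\Gamma$ can be diagonalized by rotating $z$. In this case $\tau$ has a variational characterization.

**Lemma 1.2.** *If $\Gamma=\operatorname{diag}(\gamma_1,\dots,\gamma_N)$, then*

$$2\tau(\omega)=\min_{a\cdot e=1}\Big\{\sum_ja_j^2\Big(\frac{\gamma_j}{\omega^2}+Y(\gamma_j)\Big)+\sum_{i,j}\frac{a_ie_i\,a_je_j}{\gamma_i+\gamma_j}\Big\}.\tag{1.5}$$

*Proof.* Let $B_a$ solve $\Gamma B_a+B_a\Gamma=e\odot a$, and consider the positive definite form

$$J(a,a')=\omega^{-2}a^T\Gamma a'+4\operatorname{tr}(B_a\Gamma B_{a'})=\omega^{-2}a^T\Gamma a'+2a^TB_{a'}e.$$

Since $(B_a)_{ij}=(e\odot a)_{ij}/(\gamma_i+\gamma_j)$, the expression in braces equals $J(a,a)$. By (1.3), the vector $a_*=2\omega v$ satisfies $a_*\cdot e=1$ and $B_{a_*}=X$. Moreover

$$J(a,a_*)=2\omega^{-1}a^T(\Gamma v+\omega Xe)=2\tau\,a\cdot e.$$

Hence $a_*$ is the minimizer, and the minimum is $2\tau$. $\square$

## 2. Error analysis of time averages for anharmonic potentials

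### 2.1. Comparison with the harmonic oscillator

Define

$$\Theta(\lambda)=2\Big(1+\frac\rho\lambda\Big)\,\tau\big(\sqrt{\lambda+\rho}\big),\qquad\lambda>0.$$

For convex $U$ we take $\rho=0$, so that $\Theta(A)=2\tau(\sqrt A)$.

**Theorem 2.1 (Harmonic comparison).** *For every observable $\varphi$ and every $T>0$,*

$$\mathbb E\bar\varphi_T^2\le7\Big\langle\varphi,\min\Big\{1,\frac{\alpha^2\Theta(A)}T\Big\}\varphi\Big\rangle,\qquad \sigma_\varphi^2\le2\alpha^2\langle\varphi,\Theta(A)\varphi\rangle.\tag{2.1}$$

The theorem requires no spectral gap and no upper bound on $\nabla^2U$, and the dimension does not appear. The spectrum of $\sqrt A$ takes the place of the normal mode frequencies. If the initial law has density at most $M$ with respect to $\hat\mu$, both bounds hold with an extra factor $M$.

Let $\mathcal T(\lambda,\rho)$ be the supremum of $\tau_\varphi$ over all dimensions, all nonzero observables, and all potentials that satisfy Assumption 1 and for which $A$ has spectral gap at least $\lambda$.

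**Theorem 2.2 (Exact worst case).** *Let $\lambda>0$ and $\rho\ge0$. For every $\Gamma$ we have $\mathcal T(\lambda,\rho)\ge\Theta(\lambda)$. If $\Gamma$ is symmetric, then*

$$\mathcal T(\lambda,\rho)=2\Big(1+\frac\rho\lambda\Big)\,\tau\big(\sqrt{\lambda+\rho}\big).$$

For symmetric $\Gamma$, (1.5) gives

$$\Theta(\lambda)=\min_{a\cdot e=1}\big\{\lambda^{-1}a^T\Gamma a+4(1+\rho/\lambda)\operatorname{tr}(B_a\Gamma B_a)\big\}.$$

Thus $\Theta$ is nonincreasing, and the upper bound follows from Theorem 2.1. The lower bound is proved in Appendix A, using radial potentials in high dimension and the virial as observable.

For high-pass kernels, therefore, *maximizing the least harmonic efficiency over a frequency range is the same problem as minimizing the worst-case normalized autocorrelation time over log-concave targets.*

**Remark 2.3.** The factor $\alpha^2$ in (2.1) is necessary up to a factor two. Take $e=(1,0)^T$ and

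$$\Gamma=\begin{pmatrix}1&-\sqrt{M\varepsilon}\\ \sqrt{M\varepsilon}&\varepsilon\end{pmatrix},$$

so that $\alpha^2=1+M$. For $U=q^2/2$ and $\varphi=q$ we have $A\varphi=\varphi$ and $\tau_\varphi=\hat K(0)=\alpha^2$. Solving (1.3) shows that $\Theta(1)=2\tau(1)\to2$ as $\varepsilon\to0$.

### 2.2. A martingale estimate

The generator of (QGLE) is $\mathcal L=\mathcal L_H+\mathcal L_O$, where

$$\mathcal L_H=p\cdot\nabla_q-\sum_je_j\nabla U\cdot\nabla_{z_j},\qquad \mathcal L_O=\sum_{j,k}\Gamma_{jk}(\nabla_{z_k}-z_k)\cdot\nabla_{z_j}.$$

Its formal adjoint in $L^2(\hat\mu)$ is $\mathcal L^*=-\mathcal L_H+\mathcal L_O^*$, and $\mathcal L_O^*$ is obtained by transposing $\Gamma$. Set

$$\mathcal E(f)=\sum_{j,k}S_{jk}\langle\nabla_{z_j}f,\nabla_{z_k}f\rangle.$$

Gaussian integration by parts gives

$$-\langle f,\mathcal L_Of\rangle=\mathcal E(f),\qquad|\langle f,\mathcal L_Og\rangle|\le\alpha\,\mathcal E(f)^{1/2}\mathcal E(g)^{1/2}.\tag{2.2}$$

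**Lemma 2.4.** *Let $a,b$ be polynomials in $z$ with coefficients in $C_c^\infty(\mathbb R^n)$. Then*

$$\Big\|\int_0^T(\mathcal La+\mathcal L^*b)(x(t))\,dt\Big\|\le\sqrt{2T}\big(\mathcal E(a)^{1/2}+\mathcal E(b)^{1/2}\big)+2\|a-b\|.$$

*Proof.* By a cutoff in $z$ we may assume that $a,b$ have compact support. Define

$$M_t^a=a(x(t))-a(x(0))-\int_0^t\mathcal La\,ds,\qquad \tilde M_t=b(x(0))-b(x(t))-\int_0^t\mathcal L^*b\,ds.$$

The integral in the lemma equals $(a-b)(x(T))-(a-b)(x(0))-M^a_T-\tilde M_T$. Itô's formula gives $\|M_T^a\|^2=2T\mathcal E(a)$. It remains to show that $\|\tilde M_T\|^2=2T\mathcal E(b)$.

Let $P_t$ be the transition semigroup. For smooth compactly supported $g$,

$$\mathbb E[\tilde M_t\,g(x(t))]=\langle b,P_tg-g\rangle-\int_0^t\langle\mathcal L^*b,P_sg\rangle\,ds=0.$$

The last equality is the backward Kolmogorov equation in weak form. It is classical when the drift is cut off outside a ball, and it passes to the limit by nonexplosion. Thus $\mathbb E[\tilde M_t\mid x(t)]=0$. By the Markov property and stationarity, the increments of $\tilde M$ are orthogonal, so $\|\tilde M_T\|^2=k\|\tilde M_{T/k}\|^2$ for all $k\in\mathbb N$. Since $\tilde M_t=-M_t^b+O(t)$, the right side tends to $2T\mathcal E(b)$. $\square$

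### 2.3. Proof of Theorem 2.1

For smooth $\phi:\mathbb R^n\to\mathbb R^N$ and smooth $\psi$ with values in the symmetric $N\times N$ matrices, put

$$G_\phi=\sum_jz_j\cdot\nabla\phi_j,\qquad Q_\psi=\sum_{i,j}\big(z_i^T\nabla^2\psi_{ij}\,z_j-\delta_{ij}\Delta\psi_{ij}\big).$$

These functions are orthogonal, both in $L^2(\hat\mu)$ and with respect to $\mathcal E$. Differentiation gives

$$\mathcal L_HG_\phi=-A(e\cdot\phi)+Q_{e\odot\phi},\qquad \mathcal L_OG_\phi=-G_{\Gamma^T\phi},\qquad \mathcal L_OQ_\psi=-Q_{\Gamma^T\psi+\psi\Gamma}.\tag{2.3}$$

*Step 1: a bound for each trial function.* Let $\phi\in C_c^\infty$, and define $\psi$ pointwise by $\Gamma\psi+\psi\Gamma^T=e\odot\phi$. Write $G=G_\phi$ and $Q=Q_\psi$. By (2.3),

$$A(e\cdot\phi)=-\mathcal L_HG-\mathcal L_O^*Q.$$

Since $S>0$, (2.3) also shows that the equation

$$(\mathcal L_O+\mathcal L_O^*)a=\mathcal L_O^*(Q+G)$$

has a solution of the form $a=G_{\phi'}+Q_{\psi'}$ with $\phi',\psi'\in C_c^\infty$. Put $b=a-G$. Then

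$$(\mathcal L_O+\mathcal L_O^*)b=\mathcal L_O^*Q-\mathcal L_OG,\qquad A(e\cdot\phi)=-\mathcal La-\mathcal L^*b.$$

We test the equations for $a$ and $b$ against $a$ and $b$, and apply (2.2) in each degree separately. This shows that $\mathcal E(a)$ and $\mathcal E(b)$ are at most $\frac14\alpha^2(\mathcal E(G)+\mathcal E(Q))$.

With summation over components understood,

$$\|G\|^2=\langle\phi,A\phi\rangle,\qquad\mathcal E(G)=\langle\phi,SA\phi\rangle,\qquad\mathcal E(Q)=4\sum_{i,j}\big\|\nabla^2(S^{1/2}\psi)_{ij}\big\|^2.$$

For $g\in C_c^\infty$, Bochner's formula and Assumption 1(iii) give

$$\|\nabla^2g\|^2=\|Ag\|^2-\int\nabla g^T\nabla^2U\,\nabla g\,d\mu\le\langle Ag,(A+\rho)g\rangle.\tag{2.4}$$

Lemma 2.4 therefore yields

$$\Big\|\int_0^TA(e\cdot\phi)(q(t))\,dt\Big\|\le\alpha\sqrt{2T}\,\Big(\langle\phi,SA\phi\rangle+4\langle A\psi,S(A+\rho)\psi\rangle\Big)^{1/2}+2\langle\phi,A\phi\rangle^{1/2}.\tag{2.5}$$

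Both sides are continuous in the graph norm of $A$. Hence (2.5) holds whenever the components of $\phi$ lie in the domain of $A$.

*Step 2: choice of the trial function.* Suppose that $\varphi$ has compact spectral support in $(0,\infty)$. With $\omega=\sqrt{A+\rho}$, define by functional calculus

$$\phi=2\omega\,v(\omega)A^{-1}\varphi.$$

By (1.3), $A(e\cdot\phi)=\varphi$ and $\psi=X(\omega)A^{-1}\varphi$. By (1.4), the expression in large parentheses in (2.5) equals

$$\big\langle\varphi,\,4\omega^2A^{-1}\big(v^TSv+\operatorname{tr}(XSX)\big)\varphi\big\rangle=\langle\varphi,\Theta(A)\varphi\rangle.$$

Using (1.4) again, together with $\omega^2\ge A$,

$$4\langle\phi,A\phi\rangle=16\langle\varphi,\omega^2A^{-1}|v|^2\varphi\rangle\le\alpha^2\|\Theta(A)\varphi\|^2.$$

Consequently

$$\|\bar\varphi_T\|\le\alpha\sqrt{\frac{2\langle\varphi,\Theta(A)\varphi\rangle}T}+\frac\alpha T\|\Theta(A)\varphi\|.\tag{2.6}$$

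By spectral truncation, (2.6) extends to all observables in the domain of $\Theta(A)$.

*Step 3: general observables.* Let $\varphi_1$ be the spectral projection of $\varphi$ onto $\{\alpha^2\Theta\le T\}$, and put $\varphi_2=\varphi-\varphi_1$. We apply (2.6) to $\varphi_1$, and bound the norm of the time average of $\varphi_2$ by $\|\varphi_2\|$. This gives

$$\|\bar\varphi_T\|\le(1+\sqrt2)\Big(\frac{\alpha^2\langle\varphi_1,\Theta(A)\varphi_1\rangle}T\Big)^{1/2}+\|\varphi_2\|.$$

The first bound in (2.1) follows by Cauchy–Schwarz, since $(1+\sqrt2)^2+1<7$. If $\langle\varphi,\Theta(A)\varphi\rangle<\infty$, dominated convergence shows that $T^{-1}\|\Theta(A)\varphi_1\|^2$ and $T\|\varphi_2\|^2$ tend to zero as $T\to\infty$. Then (2.6) gives the second bound. $\square$

## 3. A sum rule for the sampling efficiency

In this section the kernel need not be quasi-Markovian. We require only that $\hat K$ is holomorphic on $\operatorname{Re}s>0$ and real on the real axis, with $\operatorname{Re}\hat K\ge0$ and $\hat K(s)=o(s)$ as $s\to+\infty$. Positivity of the real part expresses the fluctuation-dissipation relation. The class contains the kernels of (QGLE), also for singular $S$, and positive definite power-law kernels.

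We define $Y=1/(s+\hat K)$ and $\tau(\omega)\in(0,\infty]$ by (1.2), with $\kappa(\omega)=0$ where $\tau(\omega)=\infty$.

**Theorem 3.1 (Sum rule).** *Every such kernel satisfies*

$$\int_0^\infty\kappa(\omega)\,\frac{d\omega}\omega\le2\pi.\tag{3.1}$$

*In particular, $\inf_{[\omega_-,\omega_+]}\kappa\le2\pi/\log(\omega_+/\omega_-)$.*

*Proof.* We use the Herglotz representation in the following form. Let $F$ be holomorphic with positive real part on $\operatorname{Re}s>0$, real on the real axis, and such that $sF(s)\to1$ as $s\to+\infty$. Then $F(s)=\int(s-i\nu)^{-1}m(d\nu)$ for a symmetric probability measure $m$. Thus $F$ is the Laplace transform of a bounded real function, and

$$\int_{\mathbb R}\operatorname{Re}F(\varepsilon+i\nu)\,d\nu=\pi\qquad\text{for all }\varepsilon>0.\tag{3.2}$$

This applies to $\hat C_\omega$. It also applies to $F=Y^{1/2}s^{-1/2}$, with principal square roots, and $F$ denotes this function from now on.

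Put $\tau_\varepsilon=\int_0^\infty\exp(-2\varepsilon t)\,C_\omega(t)^2dt$, and evaluate all transforms at $s=\varepsilon+i\nu$. Plancherel's theorem and (3.2) give

$$\int|\hat C_\omega|^2d\nu=2\pi\tau_\varepsilon,\qquad\int(\varepsilon+\omega^2\operatorname{Re}Y)\,|\hat C_\omega|^2d\nu=\pi.$$

Hence $\int\omega^2(\operatorname{Re}Y)|\hat C_\omega|^2d\nu=\pi(1-2\varepsilon\tau_\varepsilon)$. Let $\beta=\arg Y$. By Cauchy–Schwarz,

$$\frac{(1-2\varepsilon\tau_\varepsilon)^2}{\omega^2\tau_\varepsilon}\le\frac2\pi\int\omega^2(\operatorname{Re}Y)^2|\hat C_\omega|^2d\nu=\frac2\pi\int\frac{\omega^2\cos^2\beta}{|\omega^2+F^{-2}|^2}\,d\nu.$$

For $\operatorname{Re}b>0$ one has $\int_0^\infty\omega^2|\omega^2+b^2|^{-2}d\omega=\pi/(4\operatorname{Re}b)$. Taking $b=1/F$ and $\theta=\arg F$, we obtain

$$\int_0^\infty\frac{(1-2\varepsilon\tau_\varepsilon)^2}{\omega^2\tau_\varepsilon}\,d\omega\le\frac12\int\frac{|F|\cos^2\beta}{\cos\theta}\,d\nu.\tag{3.3}$$

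Now $|2\theta|=|\beta-\arg s|\le|\beta|+\pi/2<\pi$, so

$$2\cos^2\theta=1+\cos2\theta\ge1-\sin|\beta|\ge\tfrac12\cos^2\beta.$$

The right side of (3.3) is therefore at most $2\int\operatorname{Re}F\,d\nu=2\pi$. Wherever $\tau(\omega)<\infty$, the integrand on the left tends to $\kappa(\omega)/\omega$ as $\varepsilon\to0$. Fatou's lemma completes the proof. $\square$

The sum rule explains the decline observed in [9]. Over six decades of frequency, for example, no kernel can maintain $\kappa\ge0.46$. The result is similar in spirit to the Bode–Fano limit on broadband impedance matching [14].

## 4. Construction of optimal memory kernels

Fix $0<\omega_-<\omega_+$, and put $R=\omega_+/\omega_-$.

### 4.1. An explicit family

Given a geometric sequence $\omega_1<\dots<\omega_N$ with ratio $b$, we take

$$e_j=\frac{\sqrt{2j-1}}N,\qquad\Gamma=\operatorname{diag}(\gamma_j),\qquad\gamma_j=\frac jN\,\omega_j.\tag{4.1}$$

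The velocity is then a weighted sum of $N$ momenta with different frictions, a structure that resembles aggregated momentum in optimization [18]. Since $\Gamma$ is diagonal, an exact thermostat step costs $O(Nn)$ operations.

**Theorem 4.1.**

(i) *Let $N=1+\lceil\log_3R\rceil$ and $\omega_j=3^{j-1}\omega_-$. The kernel (4.1) satisfies*

$$\tau(\omega)\le\frac{2N}{\min\{\omega,\omega_+\}}\qquad\text{for all }\omega\ge\omega_-.$$

(ii) *For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that, for every $R$, some kernel of the form (4.1) with $N\le C_\varepsilon(1+\log R)$ satisfies*

$$\sup_{\omega\in[\omega_-,\omega_+]}\omega\tau(\omega)\le(1+\varepsilon)\frac{\log R}{2\pi}+C_\varepsilon.$$

*In particular, the constant in (3.1) is sharp.*

*Proof.* Since $\sum_{i\le j}e_i^2=j^2/N^2$ and $e_i^2/\gamma_i\le2/(N\omega_i)$,

$$Y(\gamma_j)+\frac{e_j^2}{2\gamma_j}\le\sum_{i\le j}\frac{e_i^2}{\gamma_j}+\sum_{i>j}\frac{e_i^2}{\gamma_i}\le\frac{j+2/(b-1)}{N\omega_j}.\tag{4.2}$$

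(i) In (1.5) take $a_j=1/e_j$ and all other entries zero. With $b=3$, (4.2) gives

$$2\tau(\omega)\le\frac N{2j-1}\Big(\frac{j\omega_j}{\omega^2}+\frac{j+1}{\omega_j}\Big)\le N\Big(\frac{\omega_j}{\omega^2}+\frac2{\omega_j}\Big).$$

For $\omega\in[\omega_-,\omega_+]$ choose $j$ with $\omega\le\omega_j<3\omega$. The right side is then at most $4N/\omega$. For $\omega>\omega_+$ we use that $\tau$ is nonincreasing.

(ii) We choose $\delta>0$ and integers $M<J$, depending only on $\varepsilon$, and set

$$b=\exp\delta,\qquad\omega_j=b^{j-J}\omega_-,\qquad N=2J+\lceil\delta^{-1}\log R\rceil.$$

For $\omega\in[\omega_-,\omega_+]$, define $j_0$ by $\omega_{j_0}\le\omega<\omega_{j_0+1}$. Then $J\le j_0\le N-J$. Let $I=\{j:|j-j_0|\le M\}$ and $u_j=\log(\omega_j/\omega)$.

Since $\int_{\mathbb R}\operatorname{sech}u\,du=\pi$, we can fix $\delta$ small and then $M$ large so that, uniformly in $\omega$,

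$$\delta\sum_{j\in I}\operatorname{sech}u_j\ge\frac\pi{1+\varepsilon}.$$

If $J$ is large, (4.2) gives for all $j\in I$

$$d_j:=\frac1{e_j^2}\Big(\frac{\gamma_j}{\omega^2}+Y(\gamma_j)\Big)\le N\,\frac{j+2/(b-1)}{2j-1}\cdot\frac{2\cosh u_j}\omega\le(1+\varepsilon)\frac N\omega\cosh u_j.$$

In (1.5) take $a_je_j=d_j^{-1}/\sum_{i\in I}d_i^{-1}$ for $j\in I$, and $a_j=0$ otherwise. The first sum in (1.5) equals

$$\Big(\sum_{j\in I}d_j^{-1}\Big)^{-1}\le(1+\varepsilon)^2\frac{N\delta}{\pi\omega}.$$

The second sum is at most

$$\frac1{2\gamma_{j_0-M}}\le\frac{Nb^{M+1}}{2(J-M)\omega}\le\varepsilon\,\frac{N\delta}{\pi\omega},$$

after increasing $J$ if necessary. Since $N\delta\le\log R+(2J+1)\delta$, the claim follows on renaming $\varepsilon$. $\square$

**Remark 4.2.** Up to a constant, the sum rule is the only constraint on how efficiency is shared among scales. Let $\omega_j=3^{j-1}\omega_-$, and let $\theta_1,\dots,\theta_N>0$ have sum one. Then some symmetric kernel has $\kappa\ge\theta_j/6$ on $[\omega_j/3,\omega_j]$ for every $j$.

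To see this, let $\theta_j'$ be proportional to $\sum_{i\ge j}2^{j-i}\theta_i$, with sum one. Then $\theta_j'\ge\theta_j/2$ and $\theta'_{j+1}\le2\theta'_j$. Put $s_j=\sum_{i\le j}\theta'_i$, $e_j^2=s_j^2-s_{j-1}^2$ and $\gamma_j=s_j\omega_j$. The bound in (4.2) becomes $(s_j+4\theta_j')/\omega_j$. Since $e_j^2\ge\theta_j's_j$, the trial vector of part (i) gives $2\tau(\omega)\le(\omega_j/\omega^2+5/\omega_j)/\theta_j'$, which proves the claim.

### 4.2. The minimax sampling time

For a log-concave target with spectral gap $\omega^2$, the ballistic time scale is $1/\omega$. If we know only that $\omega\in[\omega_-,\omega_+]$, the smallest loss that can be guaranteed is

$$\mathcal M(R)=\inf_{N,e,\Gamma}\ \sup_{\omega\in[\omega_-,\omega_+]}\omega\,\mathcal T(\omega^2,0).$$

The infimum includes nonsymmetric matrices of every size.

**Corollary 4.3.** *We have $\mathcal M(R)\ge\pi^{-1}\log R$ for all $R$, and*

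$$\mathcal M(R)=(1+o(1))\,\frac{\log R}\pi\qquad\text{as }R\to\infty.$$

*If the infimum is restricted to Langevin dynamics, its value is $R^{1/2}+R^{-1/2}$.*

*Proof.* By Theorem 2.2, $\mathcal T(\omega^2,0)\ge2\tau(\omega)$, with equality for symmetric $\Gamma$. Theorem 3.1 gives the lower bound, and Theorem 4.1(ii) gives the upper bound. For $N=1$, (1.1) gives $\omega\mathcal T(\omega^2,0)=\omega/\gamma+\gamma/\omega$, and the optimal friction is $\sqrt{\omega_-\omega_+}$. $\square$

### 4.3. Optimality for individual observables

Call a stationary process $\tilde q$ with locally absolutely continuous paths a *thermostat for $U$* if $(\tilde q(t),\dot{\tilde q}(t))$ has law $\mu\otimes\mathcal N(0,I_n)$ for almost every $t$. Examples are Langevin dynamics with any position-dependent friction matrix, (QGLE), randomized Hamiltonian Monte Carlo and stationary Nosé–Hoover chains.

We compare thermostats through

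$$\mathcal V(\varphi)=\sup_{T>0}T\,\mathbb E\bar\varphi_T^2,$$

the best constant in a mean-square error bound of the form $\mathcal V/T$. The asymptotic variance would not serve here, since it vanishes for the position of an undamped oscillator.

**Theorem 4.4.** *Let $U$ be convex, and let $A$ have spectral gap at least $\omega_-^2$. For the kernel of Theorem 4.1(i), every observable satisfies*

$$\mathcal V(\varphi)\le28N\Big(\langle\varphi,A^{-1/2}\varphi\rangle+\frac{\|\varphi\|^2}{\omega_+}\Big).\tag{4.3}$$

*Let $\tilde{\mathcal V}$ belong to any other thermostat for $U$, which may depend on $\varphi$. If $\|\nabla\varphi\|\le\omega_+\|\varphi\|$, then*

$$\mathcal V(\varphi)\le75N^2\,\tilde{\mathcal V}(\varphi).$$

*Proof.* Theorems 2.1 and 4.1(i) give

$$\mathcal V(\varphi)\le28N\big\langle\varphi,\max\{A^{-1/2},\omega_+^{-1}\}\varphi\big\rangle,\tag{4.4}$$

which implies (4.3). We claim that every thermostat satisfies

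$$\Big\langle\varphi,\frac\gamma{\gamma^2+A}\varphi\Big\rangle\le\frac12\tilde{\mathcal V}(\varphi)\qquad\text{for all }\gamma>0.\tag{4.5}$$

This is a form, for individual observables, of the lower bound for lifts in [12].

For $g\in C_c^\infty$ we have $\|g(\tilde q(t))-g(\tilde q(0))\|\le t\|\nabla g\|$. By density, $f(\tilde q(t))$ is mean-square continuous for every $f\in L^2(\mu)$. Let $m_f$ be its spectral measure. Fatou's lemma gives $\int\nu^2m_g(d\nu)\le\|\nabla g\|^2$. Moreover,

$$\int\frac{m_\varphi(d\nu)}{\gamma^2+\nu^2}=\frac\gamma2\int_0^\infty\exp(-\gamma t)\,\Big\|\int_0^t\varphi(\tilde q(s))\,ds\Big\|^2dt\le\frac{\tilde{\mathcal V}(\varphi)}{2\gamma}.$$

Cauchy–Schwarz in the spectral representation now yields

$$\langle\varphi,g\rangle^2\le\frac{\tilde{\mathcal V}(\varphi)}{2\gamma}\,\langle g,(\gamma^2+A)g\rangle.$$

Optimizing over $g$ proves (4.5).

If $\omega\le\omega_j\le3\omega$, then $1/\omega\le\frac{10}3\,\omega_j/(\omega_j^2+\omega^2)$. Summing (4.5) over $\gamma=\omega_j$ therefore gives

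$$\langle\varphi,\mathbf 1_{\{A\le\omega_+^2\}}A^{-1/2}\varphi\rangle\le\tfrac53N\,\tilde{\mathcal V}(\varphi).$$

Next, (4.5) at $\gamma=\omega_+$, Jensen's inequality and the assumption on $\nabla\varphi$ give $\|\varphi\|^2/\omega_+\le\tilde{\mathcal V}(\varphi)$. By (4.4), $\mathcal V(\varphi)\le28N(\frac53N+1)\tilde{\mathcal V}(\varphi)\le75N^2\tilde{\mathcal V}(\varphi)$. $\square$

The corresponding asymptotic variance for overdamped dynamics is $2\langle\varphi,A^{-1}\varphi\rangle$. Thus (4.3) delivers the square-root speed-up on all scales in the range at once.

## 5. Discretization by gle-BAOAB

One step of the gle-BAOAB method [17] with stepsize $h$ applies the following maps in the order B, A, O, A, B:

$$\mathrm B:\ z_j\mapsto z_j-\tfrac h2e_j\nabla U(q),\qquad\mathrm A:\ q\mapsto q+\tfrac h2p,$$

and O is the exact solution of $\dot z=-\Gamma z+\sqrt{2S}\,\dot W$ over time $h$. Let $\hat q_k$ be the positions of this chain, started from $\hat\mu$.

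**Theorem 5.1.** *There are absolute constants $c,C>0$ with the following property. Let $\Gamma$ be symmetric, and suppose that $\|\Gamma\|\le\Omega$, $\|\nabla^2U\|\le\Omega^2$ and $h\Omega\le c$. For every $1$-Lipschitz observable $\varphi$, every $\varepsilon>0$ and every $T=mh$ with $m\in\mathbb N$,*

$$\mathbb P\Big(\Big|\frac1m\sum_{k=0}^{m-1}\varphi(\hat q_k)\Big|>\varepsilon\Big)\le\frac{28\langle\varphi,\Theta(A)\varphi\rangle}{\varepsilon^2T}+Cnh^2\Big(\frac1{\varepsilon^2}+Y(0)\,\Omega^4T\Big).$$

For the kernel of Theorem 4.1(i) and $\|\nabla^2U\|\le\omega_+^2$, one may take $\Omega=3\omega_+$, and $Y(0)\le3/(N\omega_-)$.

The proof is given in Appendix B. It steers the scheme along the exact solution by a shift of the noise, in the manner of [1], and bounds the entropy of that shift. Some restriction on the stepsize is to be expected, since standard Langevin splittings with fixed parameters do not inherit ballistic mixing [5].

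## Appendix A. Proof of the lower bound in Theorem 2.2

Fix $\lambda<\lambda'<\ell$, and put $\omega=\sqrt{\ell+\rho}$. We show that $\mathcal T(\lambda,\rho)\ge\Theta(\ell)$. The theorem then follows by letting $\ell\downarrow\lambda$.

### A.1. The potentials

Put $y_0=1/\omega$, and choose $y_1>y_0$ with $y_1^{-2}-\rho>\lambda'$. Choose a smooth even function $u$, quadratic near zero, such that

$$u''\ge-\rho,\qquad u''(y_0)=-\rho,\qquad u'(y_0)=\omega,\qquad u''=\ell\ \text{ on }[y_1,\infty).$$

Let $U(q)=n\,u(y)$, where $r=|q|$ and $y=r/\sqrt n$. Then $\nabla U=k(y)q$ with $k(y)=u'(y)/y$. The function $k$ is bounded and continuous, with $k\ge-\rho$ and $k(y_0)=\omega^2$. The Hessian of $U$ has eigenvalues $u''(y)$ and $k(y)$, so Assumption 1 holds.

The law $\nu$ of $r$ has density proportional to $\exp(-V)$, where $V(r)=nu(r/\sqrt n)-(n-1)\log r$. For large $n$,

$$V''=u''(y)+(1-1/n)\,y^{-2}\ge\lambda',$$

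as one sees by treating $y\le y_1$ and $y\ge y_1$ separately. At $r_0=\sqrt n\,y_0$ we have $V'(r_0)=\omega/\sqrt n$. Integration by parts gives

$$1=\mathbb E[(r-r_0)V'(r)]\ge\lambda'\,\mathbb E(r-r_0)^2-\omega n^{-1/2}\,\mathbb E|r-r_0|.$$

Hence $y\to y_0$ in $L^2$ as $n\to\infty$.

### A.2. The spectral gap

We separate radial and angular variables, as in [4]. Since $V''\ge\lambda'$, the Brascamp–Lieb inequality gives $\int(g')^2d\nu\ge\lambda'\operatorname{Var}_\nu g$. This handles radial functions.

Their orthogonal complement consists of the functions $f$ with zero spherical means. For these, the Poincaré inequality on the sphere gives

$$\int|\nabla f|^2d\mu\ge\int\big((\partial_rf)^2+(n-1)r^{-2}f^2\big)\,d\mu.$$

Let $E=\{r:(n-1)r^{-2}\ge\lambda'\}$. Since $\omega^2>\lambda'$, we have $\delta_n:=\nu(E^c)\to0$. Every $g\in L^2(\nu)$ satisfies

$$\Big(\int g\,d\nu\Big)^2\le\int_Eg^2d\nu+3\sqrt{\delta_n}\int g^2d\nu.$$

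Therefore, along each ray,

$$\int\big((g')^2+(n-1)r^{-2}g^2\big)\,d\nu\ge\lambda'\Big(\operatorname{Var}_\nu g+\int_Eg^2d\nu\Big)\ge\lambda'\big(1-3\sqrt{\delta_n}\big)\int g^2d\nu.$$

The radial and angular parts are also orthogonal for the Dirichlet form. Hence $A$ has spectral gap at least $\lambda$ for large $n$.

### A.3. The variance of the virial

Put $\chi=|q|^2/(2\sqrt n)$ and $\varphi=A\chi=(q\cdot\nabla U-n)/\sqrt n$. The identity in (2.4) applies to $\chi$, because $\mu$ has Gaussian tails. It gives

$$\|\varphi\|^2=1+\mathbb E[y^2u''(y)]\longrightarrow1-\rho/\omega^2=\ell/\omega^2.$$

Let $v,X$ be the quantities of Lemma 1.1 for the matrix $\Gamma^T$ at frequency $\omega$. Transposition changes neither $S$ nor $Y$, and so it does not change $\tau$. Define

$$w=2\omega^2\tau\chi+G_{2\omega v\chi}+Q_{X\chi}.$$

We have $\mathcal L_H\chi=G_{e\chi}$. Since $\nabla^2\chi$ is constant, we also have $\mathcal L_HQ_{X\chi}=-2k(y)G_{Xe\chi}$. Together with (2.3) and (1.3), this gives

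$$\mathcal Lw=-\varphi+g,\qquad g=2\big(\omega^2-k(y)\big)G_{Xe\chi}.$$

As $n\to\infty$, by (1.4),

$$\|g\|^2=4|Xe|^2\,\mathbb E\big[(\omega^2-k(y))^2y^2\big]\to0,\qquad \mathcal E(w)=4\omega^2\,v^TSv\;\mathbb Ey^2+4\operatorname{tr}(XSX)\to2\tau.$$

The remainder has the form $g=\sum_jz_j\cdot F_j(q)$. Apply Lemma 2.4 with $a=b=-\frac12\sum_{i,j}(S^{-1})_{ij}z_i\cdot F_j$, after approximating $F_j$ in $L^2(\mu)$ by test functions. This yields

$$\Big\|\int_0^Tg(x(t))\,dt\Big\|\le\sqrt{2T\|S^{-1}\|}\;\|g\|.$$

By Itô's formula,

$$T\bar\varphi_T=M_T^w-w(x(T))+w(x(0))+\int_0^Tg\,dt,\qquad\|M_T^w\|^2=2T\mathcal E(w).$$

Thus $\sigma_\varphi/\sqrt2\ge\mathcal E(w)^{1/2}-\|S^{-1}\|^{1/2}\|g\|$. We conclude that

$$\liminf_{n\to\infty}\tau_\varphi\ge2\tau(\omega)\,\omega^2/\ell=\Theta(\ell).\qquad\square$$

## Appendix B. Proof of Theorem 5.1

Put $t_k=kh$ and $\delta=h\Omega$. Below, $C$ denotes absolute constants. Along the stationary solution,

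$$\mathbb E|p|^2=n,\qquad\mathbb E|\nabla U|^2=\mathbb E\Delta U\le\Omega^2n,\qquad\mathbb E\Big|\sum_j(\Gamma e)_jz_j\Big|^2\le\Omega^2n.$$

### B.1. A steered copy of the scheme

Start from $\tilde q_0=q(0)$ and $y_0=\frac h2\nabla U(q(0))$. Define recursively, for $t\in[t_k,t_{k+1}]$,

$$\begin{aligned}
\Delta_k&=\tilde q_k-q(t_k),\qquad F_k=-\Omega^2\Delta_k-2\Omega y_k,\\
d_k(t)&=y_k-h\nabla U(\tilde q_k)+(t-t_k)\big(\nabla U(\tilde q_k)+F_k\big),\\
y_{k+1}&=d_k(t_{k+1})=y_k+hF_k,\\
\tilde q_{k+1}&=\tilde q_k+\tfrac h2\big(p(t_k)+d_k(t_k)+p(t_{k+1})+d_k(t_{k+1})\big).
\end{aligned}$$

On $[t_k,t_{k+1}]$ put $\tilde z_j(t)=z_j(t)+e_jd_k(t)$. At each $t_k$ this process makes exactly the jump prescribed by the adjacent B-steps. Between these times it solves $\dot{\tilde z}=-\Gamma\tilde z+\sqrt{2\Gamma}\,\dot W+\beta$, where

$$\beta_j(t)=(\Gamma e)_j\,d_k(t)+e_j\big(\nabla U(\tilde q_k)-\nabla U(q(t))+F_k\big).$$

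Hence $(\tilde q_k)$ is the gle-BAOAB position sequence started at $x(0)$ and driven by

$$\tilde W=W+\int_0^\cdot(2\Gamma)^{-1/2}\beta\,dt.$$

### B.2. Size of the shift

The error of the trapezoidal rule is

$$\tfrac h2\big(p(t_k)+p(t_{k+1})\big)-\int_{t_k}^{t_{k+1}}p\,dt=\int_{t_k}^{t_{k+1}}\big(t-t_k-\tfrac h2\big)\,dp(t).$$

Splitting $dp$ into drift and noise, we find that $\xi_k=(\Omega\Delta_k,y_k)$ satisfies

$$\xi_{k+1}=(I+\delta B)\xi_k+r_k+g_k+\zeta_k,\qquad B=\begin{pmatrix}0&I\\-I&-2I\end{pmatrix}.$$

The three remainders are as follows.

- $r_k$ is determined at time $t_k$, and $|r_k|\le C\delta^2|\xi_k|$.
- $g_k$ collects the drift part of the trapezoidal error and the term $-\frac12\Omega h^2\nabla U(q(t_k))$. It satisfies $\mathbb E|g_k|^2\le C\delta^4n$.
- $\zeta_k$ is a martingale increment with $\mathbb E|\zeta_k|^2\le C\delta^3n$.

The only eigenvalue of $B$ is $-1$. There is therefore a Euclidean norm $|\cdot|_*$, equivalent to $|\cdot|$ with absolute constants, such that $|(I+\delta B)\xi_k+r_k|_*\le(1-c_1\delta)|\xi_k|_*$ for small $\delta$ and an absolute $c_1>0$. Orthogonality of $\zeta_k$ to the past and Young's inequality give

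$$\mathbb E|\xi_{k+1}|_*^2\le(1-c_1\delta)\,\mathbb E|\xi_k|_*^2+C\delta^3n.$$

Since $\mathbb E|\xi_0|^2\le\delta^2n$, we obtain $\mathbb E|\xi_k|^2\le C\delta^2n$ for all $k$. For $t\in[t_k,t_{k+1}]$ it follows that

$$\mathbb E|\tilde q_k-q(t)|^2\le Ch^2n,\qquad\mathbb E|d_k(t)|^2\le C\delta^2n,\qquad\mathbb E|F_k|^2\le C\Omega^2\delta^2n.\tag{B.1}$$

Because $e^T\Gamma e\le\Omega$ and $e^T\Gamma^{-1}e=Y(0)\ge1/\Omega$, this implies

$$\mathbb E|\Gamma^{-1/2}\beta(t)|^2\le C\,Y(0)\,\Omega^4h^2n.$$

### B.3. Change of measure

For an adapted drift $f$, the relative entropy of the law of $W+\int_0^\cdot f\,dt$ with respect to Wiener measure is at most $\frac12\mathbb E\int_0^T|f|^2dt$ [16]. We apply this conditionally on $x(0)$. The relative entropy $H$ of the law $\tilde P$ of $(\tilde q_k)_{k<m}$ with respect to the law $P$ of $(\hat q_k)_{k<m}$ then satisfies

$$H\le C\,Y(0)\,\Omega^4h^2nT.$$

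The squared $L^2$ distance between the square roots of the two densities is at most $H$. Hence $P(E)\le2\tilde P(E)+2H$ for every event $E$.

Let $E$ be the event in the theorem. By (B.1), the average of $\varphi(\tilde q_k)$ differs from $\bar\varphi_T$ by at most $Ch\sqrt n$ in $L^2$. Theorem 2.1 and Chebyshev's inequality give

$$\tilde P(E)\le\frac1{\varepsilon^2}\Big(\frac{14\langle\varphi,\Theta(A)\varphi\rangle}T+Ch^2n\Big),$$

and the theorem follows. $\square$
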